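\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\jt}{\langle t\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{nonumthm}{Theorem}
\newtheoremstyle{rmk}{5pt}{5pt}{}{}{\scshape}{:}{.5em}{}
\theoremstyle{rmk}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{A Shooting Construction of CMC Hypersurfaces \\
Condensing to Geodesic Segments and Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Butscher and Mazzeo used analytic gluing to produce compact and one-ended
constant mean curvature surfaces which resemble long chains of small spheres on
the axis of a metric $\dif t^2+A(t)\delta$. We give a short proof of their
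theorem, in every dimension, by following one solution of an ordinary
differential equation out of the axis. A single differential identity expresses
all the neck sizes in terms of the scalar curvature. It also shows that the
surfaces are embedded when the scalar curvature varies in the direction opposite
to the one originally assumed, and only immersed under the original assumption.
\end{abstract}

\section{Introduction}

\paragraph*{Background.}
One way to produce hypersurfaces of constant mean curvature (CMC) is to join
spheres by small catenoidal necks and perturb the result, as Kapouleas \cite{kap}
did in Euclidean space. Conservation of flux \cite{kks} restricts the possible
configurations: the forces which the necks exert on each sphere must cancel, so
a chain of spheres cannot stop. In a Riemannian manifold a small sphere feels one
more force, the gradient of the scalar curvature $S$. For this reason the small
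CMC spheres of Ye \cite{ye} sit at critical points of $S$. Other surfaces of
large mean curvature concentrate on curves. Mazzeo and Pacard \cite{mp} found
tubes around non-degenerate closed geodesics, and Ma \cite{ma} found surfaces of
Delaunay type around them.

Butscher and Mazzeo \cite{bm} discovered that $\nabla S$ can balance the last
neck of a chain. For a class of axially symmetric metrics they obtained chains of
spheres of radius $r$ which condense to a segment or a ray as $r\to0$. Their proof
builds approximate solutions, inverts the Jacobi operator in weighted H\"older
spaces modulo a cokernel of dimension about $1/r$, runs a fixed-point argument,
and finally solves a system of balancing equations. Butscher \cite{b} applied the
same scheme to prescribed mean curvature. We know of no other proof of their
theorem.

These surfaces are rotationally symmetric, and we obtain them directly from the
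equation of the profile curve. This reduction goes back to Delaunay \cite{del};
see Hsiang and Yu \cite{hy} for higher dimensions. The idea that $\nabla S$
drives the neck sizes belongs to \cite{bm}. We correct the flux by a small
oscillating term, which is the standard device of averaging theory \cite{arnold};
averaging also appears in the treatment of the rotationally symmetric mode in
\cite{ma}. The complex variable in Section \ref{sec:end} is a version of
Kenmotsu's \cite{ken}. No result of \cite{bm} is used in the proof.

\paragraph*{Description of the surfaces.}
As in \cite{bm}, suppose that near a geodesic $\gamma$ the metric of $M^{n+1}$,
$n\ge2$, is
\[
g=\dif t^2+A(t)\,\delta .
\]
Here $A$ is smooth and positive, $\delta$ is the Euclidean metric on a disk about
the origin in $\R^n$, and $\gamma$ is the $t$-axis. Let $I\subset\gamma$ be an
interval with left endpoint $b$, and put $S_*:=S(b)$. We assume one of the
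following.
\begin{itemize}
\item[(H1)] $I=[-L,L]$, and $A$ is even on a neighbourhood of $I$.
\item[(H2)] $I=[b,\infty)$, $S$ is monotone on $I$, $S_*\neq0$, and
$|S(t)|\le C\me^{\alpha t}$ for some $\alpha<0$.
\end{itemize}

A rotationally symmetric hypersurface is described by a profile curve in the
$(t,R)$ half-plane, where $R$ is the radius of the orbit. We call a family of
such hypersurfaces a \emph{chain of spheres of radius $r$} if the profile curves
are divided into arcs by \emph{junctions} $(t_k,r\eps_k)$ with these properties
as $r\to0$, uniformly in $k$.
\begin{itemize}
\item After translation by $-t_k$ and dilation by $1/r$, the $k^{\mathrm{th}}$ arc
converges to a unit semicircle, uniformly, and in $C^2$ away from its endpoints.
\item If $\eps_k>0$, translation by $-t_k$ and dilation by $1/(r\eps_k)$ give
curves converging in $C^2_{\mathit{loc}}$ to the profile of the unit catenoid.
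\end{itemize}
In particular, the dilations by $1/r$ converge to strings of unit spheres. A
junction with $\eps_k>0$ is a \emph{neck}. It is \emph{direct} if $t$ increases
as the curve passes through it, as on an unduloid, and \emph{reversed} otherwise,
as on a nodoid. Where $\eps_k=0$ the hypersurface closes up smoothly. This
happens at the ends of the chain; if it happens elsewhere, two components touch,
and we speak of a \emph{pinch}. Mean curvature is the sum of the principal
curvatures, and
\[
c_n:=\frac{1}{4n(n+2)}\int_0^\pi\sin^{n+3}\sigma\,\dif\sigma,\qquad c_2=\frac1{30}.
\]

\begin{nonumthm}
Assume \textup{(H1)} or \textup{(H2)}. There is $r_0>0$ such that for every
$0<r<r_0$ there is a smoothly immersed hypersurface $\Sigma_r$ of constant mean
curvature $n/r$. The $\Sigma_r$ form a chain of spheres of radius $r$, converge to
$I$ in Hausdorff distance, and have the following properties.
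\begin{enumerate}
\item Under \textup{(H1)}, $\Sigma_r$ is closed and consists of
$(1+o(1))\,\mathit{length}(I)/2r$ spheres.
\item Under \textup{(H2)}, $\Sigma_r$ is complete and has one end. In the
coordinates $(t,R)$ this end is asymptotic to a Delaunay hypersurface
$\mathcal D_r$ with axis $\gamma$. If $n=2$, then apart from the $O(1/r)$ spheres
with $t<b+1$, the surface is obtained from an end of $\mathcal D_r$ by moving each
point a distance at most $Cr^2|\log r|/(1+|t|)$.
\item Uniformly in $k$, and with the plus sign at direct necks,
\begin{equation}\label{eq:law}
\pm\eps_k^{\,n-1}=c_nr^2\big(S_*-S(t_k)+o(1)\big).
\end{equation}
\item If $S\ne S_*$ in the interior of $I$, there are no pinches, so $\Sigma_r$ is
an immersed $\Sph^n$ or $\R^n$. If $S<S_*$ there, all necks are direct and
$\Sigma_r$ is embedded. If $S>S_*$ there, all necks are reversed and $\Sigma_r$ is
not embedded.
\end{enumerate}
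\end{nonumthm}

The theorem of \cite{bm} (we refer throughout to the arXiv version) assumes in
addition that $S$ has a non-degenerate local maximum at $0$ in case (H1), and that
$S$ is negative and increasing in case (H2). Its two assertions are items 1 and 2;
our count of spheres takes into account that their diameter is $2r$. Two points in
\cite{bm} need correction, and both are justified at the end of the paper.

The first is connectedness. The hypothesis of item 4 holds for all short segments
about a non-degenerate extremum of $S$, and for all rays on which $S$ is strictly
monotone. It is implicit in \cite{bm}, where all neck sizes must be positive. For
an arbitrary segment pinches can be unavoidable. By \eqref{eq:law} they occur only
where $S=S_*+o(1)$; when the hypothesis of item 4 fails, we do not decide which
of these junctions are pinches.

The second is embeddedness, which is asserted in the introduction of \cite{bm},
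though not in the theorem. With the signs assumed there, the necks are reversed.
Embedded chains are found instead around a non-degenerate local \emph{minimum} of
$S$, and along rays where $S$ \emph{decreases} to zero. For $n=2$, the function
$A=2-\me^{-t}$ gives embedded one-ended surfaces, while the example
$A=1+\me^{-t}$ of \cite{bm} gives immersed ones.

The proof runs as follows. Each point of the axis is the pole of a unique
rotationally symmetric CMC disk. Its continuation has small flux, and compactness
then shows that it is a chain of spheres. Under (H2) this is already the required
hypersurface. Under (H1) the intermediate value theorem selects a pole for which
the chain is symmetric about $t=0$. Identity \eqref{eq:G} gives the neck sizes and
controls the end.

\section{Preliminary Geometric Calculations}

\subsection{The Ambient Metric}

A dot denotes $\dif/\dif t$. Put $h:=\dot A/2A$ and $\jt:=1+|t|$. Then
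\begin{equation}\label{eq:S}
S=-2n\dot h-n(n+1)h^2,\qquad \dot S=-2n\big(\ddot h+(n+1)h\dot h\big).
\end{equation}
We may assume that $A$ is defined on all of $\R$, with
\begin{equation}\label{eq:h}
\inf A>0,\qquad |h|\le C\jt^{-1},\qquad|\dot h|\le C\jt^{-2}.
\end{equation}
Under (H1), alter $A$ away from $I$, keeping it even, so that it is constant for
large $|t|$. Under (H2), do the same to the left of $b$. To control large positive
$t$, note that $u:=A^{(n+1)/4}$ solves $\ddot u=qu$ with $q=-\frac{n+1}{4n}S$.
Whenever $\int^\infty t|q|\,\dif t<\infty$, such an equation has solutions
$u_0,u_1$ with $u_0\to1$, $t\dot u_0\to0$, $u_1/t\to1$ and $\dot u_1\to1$
\cite[Ch.~XI, \S9]{hartman}. Since $u>0$, it follows that $\inf u>0$ and
$\dot u/u=O(1/t)$, and the bound on $\dot h$ comes from \eqref{eq:S}.

We work on $\R\times\R^n$. The final hypersurfaces lie within $O(r)$ of the axis,
in the region where the metric is the original one. We take $r$ so small that
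$r|h|\le1$. Unless stated otherwise, constants and the symbols $O$ and $o$ (as
$r\to0$) are uniform along the curves considered and over their starting points.

\subsection{The Equation of the Profile Curve}

Consider the hypersurface swept out by $(t(s),x(s)\omega)$, $\omega\in\Sph^{n-1}$,
where $s$ is arclength for the dilated metric $r^{-2}g$. A prime denotes
$\dif/\dif s$. Let $\rho:=R/r=\sqrt A\,x/r$, and let $\theta\in\R/2\pi\mathbb Z$ be
the angle from $e_0:=\partial_t$ to the tangent, measured towards
$e_1:=A^{-1/2}\partial_x$. The only non-zero covariant derivatives in this frame
are $\nabla_{e_1}e_0=he_1$ and $\nabla_{e_1}e_1=-he_0$. The rotational principal
curvature is the normal derivative of $\log R$. Hence the principal curvatures in
the dilated metric are
\[
-\theta'-rh\sin\theta\quad\text{(once)},\qquad
\frac{\cos\theta}{\rho}-rh\sin\theta\quad(n-1\text{ times}).
\]
The hypersurface therefore has mean curvature $n/r$ in $g$ exactly when
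\begin{equation}\label{eq:ode}
\begin{gathered}
t'=r\cos\theta,\qquad \rho'=\sin\theta+rh\rho\cos\theta,\\
\theta'=(n-1)\frac{\cos\theta}{\rho}-n(1+rh\sin\theta).
\end{gathered}
\end{equation}
For $r=0$ the last two equations are those of Delaunay, and the unit semicircle is
the solution $\rho=\sin s$, $\theta=\pi/2-s$.

Two functions govern this system. The first is the \emph{flux}
\[
F:=\rho^{n-1}\cos\theta-\rho^n(1+rh\sin\theta).
\]
Along a solution $\partial_\rho F=\rho^{n-1}\theta'$ and
$\partial_\theta F=-\rho^{n-1}\rho'$, so only the variation of $h$ contributes to
$F'$:
\begin{equation}\label{eq:F}
F'=-r^2\dot h\,\rho^n\sin\theta\cos\theta .
\end{equation}
Conversely, where $\rho'\ne0$, this and the first two equations of \eqref{eq:ode}
imply the third. The second function is $Y:=\rho\sin\theta$. Its derivative is
\[
Y'=1+(n-2)\cos^2\theta-n\rho\cos\theta-(n-1)rh\rho\sin\theta\cos\theta,
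\]
and therefore
\begin{equation}\label{eq:Y}
Y'\ge\tfrac12\qquad\text{wherever }\rho\le\tfrac1{4n}.
\end{equation}

\section{The Chains of Spheres}

\subsection{Solutions which Meet the Axis}

\begin{lemma}\label{lem:cap}
For each $p\in\R$ and each small $r\ge0$ there is a unique germ of solution of
\eqref{eq:ode}, defined for small $s>0$, with $(t,\rho)\to(p,0)$ as
$s\downarrow0$. For $r>0$ it generates a smooth disk. We call it the \emph{cap}
at $p$.
\end{lemma}

\begin{proof}
For such a solution \eqref{eq:Y} gives $s/2\le Y\le\rho\le2s$ when $s$ is small.
Since $F\to0$, equation \eqref{eq:F} shows that $\kappa:=F/\rho^n$ is $O(s)$. The
definition of $F$ reads
\[
\cos\theta=\rho\,(1+\kappa+rh\sin\theta).
\]
As $\sin\theta>0$, this determines $\theta$ as a smooth function of
$(\rho,t,\kappa)$ near $(0,p,0)$, equal to $\pi/2$ when $\rho=0$. Thus
$v:=\sin\theta+rh\rho\cos\theta$ is close to $1$, and we may take $\rho$ as the
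parameter. The problem is then equivalent to
\[
t(\rho)=p+r\int_0^\rho\frac{\cos\theta}{v}\,\dif\sigma,\qquad
\kappa(\rho)=-r^2\int_0^\rho\Big(\frac\sigma\rho\Big)^n\,
\frac{\dot h\sin\theta\cos\theta}{v}\,\dif\sigma,
\]
with the integrands evaluated at $(\sigma,t(\sigma),\kappa(\sigma))$. Because
$(\sigma/\rho)^n\le1$, Picard iteration gives a unique continuous solution on a
short interval. The curve meets the axis orthogonally, and
$\theta'=(n-1)\kappa-1-rh\sin\theta$ has a limit there. So the disk is a $C^2$
graph of constant mean curvature, and is smooth by elliptic regularity.
\end{proof}

Since $|t'|\le r$ and $|\rho'|\le1+\rho$, a solution can cease to exist only by
running into the axis. Lemma \ref{lem:cap}, applied to $A(-t)$ with $s$ reversed,
shows that the hypersurface then closes up smoothly. When this happens we
continue with the cap at the same point, and we call the resulting curve a
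\emph{trajectory}. By \eqref{eq:Y}, $\rho$ must rise to $1/4n$ between two visits
to the axis, so trajectories exist for all $s\ge0$. The functions $t,\rho,F,Y$
are continuous along them. Let $\Gamma_p$ be the trajectory which starts with the
cap at $p$.

\begin{lemma}\label{lem:limit}
Let $(t^j,\rho^j,\theta^j)$ be trajectories for parameters $r_j$, with
$\rho^j(0)\to0$.
\begin{enumerate}
\item[(a)] If $r_j=r$ is fixed and $t^j(0)\to p$, they converge to $\Gamma_p$.
\item[(b)] If $r_j\to0$, then $(\rho^j,\theta^j)$ converges to the string of unit
semicircles $\rho=|\sin s|$.
\end{enumerate}
The convergence is locally uniform on $[0,\infty)$ for $\rho$ and $Y$, and in
\textup{(a)} for $t$. It is $C^1_{\mathit{loc}}$ for $(\rho,\theta)$ where the limit
has $\rho>0$.
\end{lemma}

\begin{proof}
The functions $t^j,\rho^j,Y^j$ are locally uniformly Lipschitz, and so is
$\theta^j$ where $\rho^j$ is bounded below. Hence every subsequence has a further
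subsequence which converges as stated. Where its $\rho$ is positive, the limit
solves \eqref{eq:ode}, with $r=0$ in case (b) because $r_jh\to0$ uniformly. Near a
zero of $\rho$, the limit of $Y^j$ is strictly increasing by \eqref{eq:Y}, and
$|Y|\le\rho$. So the zeros of $\rho$ are isolated. By the uniqueness in Lemma
\ref{lem:cap}, the limit is a cap after each of them. This identifies the limit.
\end{proof}

\subsection{The Shape of the Trajectories}

\begin{prop}\label{prop:chain}
For small $r>0$ and every $p$, the zeros of $Y$ on $\Gamma_p$ form a sequence
$0=z_0<z_1<\cdots$. The function $Y$ changes sign at each $z_m$ with $m\ge1$, and
\begin{equation}\label{eq:steps}
z_{m+1}-z_m=\tfrac\pi2+o(1),\qquad t(z_{m+1})-t(z_m)=r\,(1+o(1)).
\end{equation}
Put $s_k:=z_{2k}$, $t_k:=t(s_k)$ and $\eps_k:=\rho(s_k)$. Then $\Gamma_p$ generates
a chain of spheres with junctions $(t_k,r\eps_k)$. Moreover $F=O(r)$ on all of
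$\Gamma_p$, and
\begin{equation}\label{eq:slope}
\cos\theta=\rho+F(s_k)\rho^{1-n}+O(r\rho)\qquad\text{for }|s-s_k|\le2 .
\end{equation}
\end{prop}

The last formula describes the curve at all scales between those of the neck and
the sphere.

\begin{proof}
\emph{Step 1.} Suppose that $Y(s_k)=0$ and that $r,\eps_k\le\eta$. Write
$\sigma=s-s_k$. By Lemma \ref{lem:limit}(b), if $\eta$ is small, the trajectory is
as close as we please on $0\le\sigma\le4$ to the string of semicircles. On that
string $Y=\sin\sigma\cos\sigma$. Also $(t-t_k)/r=\int\cos\theta$ is close to
$\int_0^\sigma|\sin|$. Near $\sigma=0$ and $\sigma=\pi$ we have \eqref{eq:Y}, and
near $\sigma=\pi/2$ the derivative $Y'$ is close to $-1$. So $Y$ has exactly two
more zeros in this interval, both sign changes: one near $\sigma=\pi/2$, and one,
$s_{k+1}$, near $\sigma=\pi$. Fix $\eta$ so small that, in addition,
\begin{equation}\label{eq:arc}
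\rho\le2\ \text{ and }\ t_k-r\le t\le t_k+3r\ \text{ on }[s_k,s_{k+1}],\qquad
t_{k+1}\ge t_k+r,
\end{equation}
and $\eps_{k+1}\le\frac12$.

\emph{Step 2.} We have $\eps_0=0$. Suppose that $\eps_0,\dots,\eps_k\le\eta$. Then
\eqref{eq:h}, \eqref{eq:F} and \eqref{eq:arc} give
\[
|F|\le Cr^2\sum_{j\le k}\langle t_j\rangle^{-2}\le Cr\qquad\text{on }[0,s_{k+1}],
\]
with $C$ independent of $k$. At any junction
\begin{equation}\label{eq:Fneck}
F(s_j)=\pm\eps_j^{\,n-1}-\eps_j^{\,n},
\end{equation}
with the plus sign at a direct neck. Hence $\eps_{k+1}^{\,n-1}\le2Cr$, so
$\eps_{k+1}\le\eta$ when $r$ is small. This closes the induction and shows that
$\eps_k\to0$ uniformly. Step 1 now gives \eqref{eq:steps} and the convergence of
the arcs.

\emph{Step 3.} If $\eps_k>0$, dilate by a further factor $1/\eps_k$. In
\eqref{eq:ode} this multiplies the term $rh\rho\cos\theta$ and the term
$n(1+rh\sin\theta)$ by $\eps_k$, and the initial data become $\rho=1$,
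$\sin\theta=0$. The limit is the catenoid, by continuous dependence on parameters.

Finally, let $|s-s_k|\le2$. Then $|s-s_k|\le C\rho(s)$, by \eqref{eq:Y} near $s_k$
and by the convergence of the arcs elsewhere. As $|\rho'|\le3$, we get
$\rho\le C\rho(s)$ between $s_k$ and $s$. So \eqref{eq:F} gives
$|F(s)-F(s_k)|\le Cr^2\rho(s)^{n+1}$, and \eqref{eq:slope} follows from the
definition of $F$.
\end{proof}

\section{The Balancing Formula}

\subsection{The Sizes of the Necks}

The right side of \eqref{eq:F} is of order $r^2$ but oscillates. We remove the
oscillation by setting
\[
P:=\rho^{n+1}\cos\theta+\frac n2F\rho^2,\qquad G:=F+\frac{r^2\dot h}{n+2}\,P .
\]
Both functions are continuous along $\Gamma_p$ and vanish on the axis.

\begin{prop}\label{prop:balance}
The following hold along $\Gamma_p$.
\begin{enumerate}
\item[(a)] $G(s_k)=\pm\eps_k^{\,n-1}(1+o(1))$, with the plus sign at direct necks.
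\item[(b)] For $p$ and $t_k$ in a fixed bounded set,
\[
G(s_k)=c_nr^2\big(S(p)-S(t_k)+(t_k-p)\,o(1)\big).
\]
\item[(c)] Under \textup{(H2)}, $F$ and $G$ have a common limit $F_\infty$ as
$s\to\infty$, and
\[
|F-F_\infty|+|G-F_\infty|\le Cr^2\jt^{-2}\qquad\text{where }t\ge b+1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{eq:Fneck}, since $P(s_k)=O(\eps_k^{\,n+1})$.

\emph{Step 1.} Let $Q:=\rho^{n+1}\cos\theta$. Differentiate using \eqref{eq:ode},
and substitute $\rho^n(1+rh\sin\theta)=\rho^{n-1}\cos\theta-F$. This gives
\begin{align*}
Q'&=(n+2)\rho^n\sin\theta\cos\theta+(n+1)rhQ\cos\theta-nF\rho\sin\theta,\\
\big(\tfrac n2F\rho^2\big)'&=nF\rho\sin\theta+nrhF\rho^2\cos\theta+\tfrac n2\rho^2F'.
\end{align*}
Add these, and use $F=O(r)$, \eqref{eq:h} and \eqref{eq:F}:
\[
P'=(n+2)\rho^n\sin\theta\cos\theta+(n+1)rhP\cos\theta+O\big(r^2\jt^{-1}\big).
\]
In $G'$, the first term on the right cancels $F'$. What remains is
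$\frac{r^3}{n+2}\big(\ddot h+(n+1)h\dot h\big)P\cos\theta$ and an error. By
\eqref{eq:S},
\begin{equation}\label{eq:G}
G'=-\frac{r^2}{2n(n+2)}\,P\,(S\circ t)'+O\big(r^4\jt^{-3}\big).
\end{equation}

\emph{Step 2.} We have $(S\circ t)'=r\dot S\cos\theta$. On each arc
$P\cos\theta$ is bounded and converges to $\sin^{n+3}(s-s_j)$ away from the
endpoints. So for $t_j$ in a bounded set,
\[
G(s_{j+1})-G(s_j)=-2c_nr^3\big(\dot S(t_j)+o(1)\big).
\]
On the other hand $S(t_{j+1})-S(t_j)=2r\big(\dot S(t_j)+o(1)\big)$ by
\eqref{eq:steps}. Summing over $j<k$ gives (b), because $G(0)=0$ and
$kr\le t_k-p$.

\emph{Step 3.} Integrate \eqref{eq:G} by parts over any portion of the
$j^{\mathrm{th}}$ arc, using the primitive $S\circ t-S(t_j)$. Since $P$ and $P'$ are
bounded, the oscillation of $G$ on this arc is at most
\[
Cr^2\operatorname*{osc}_{[t_j-r,\,t_j+3r]}S+Cr^4\langle t_j\rangle^{-3}.
\]
By \eqref{eq:arc}, no point lies in more than five of these intervals. As $S$ tends
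monotonically to $0$ on $I$, the sum over $j\ge k$ is at most
\[
Cr^2|S(t_k-r)|+Cr^3\langle t_k\rangle^{-2}\le Cr^2\langle t_k\rangle^{-2}
\]
whenever $t_k-r\ge b$. Together with $|G-F|\le Cr^2\jt^{-2}$, this proves (c).
\end{proof}

Suppose now that $p=b+o(1)$. Parts (a) and (b) give \eqref{eq:law} for the
junctions in any bounded range $t_k\le T$. Under (H2), part (c) shows that $G$
changes by at most $Cr^2T^{-2}$ beyond $T$. Since $T$ is arbitrary, \eqref{eq:law}
then holds uniformly for all $k$, and
\begin{equation}\label{eq:Finf}
F_\infty=c_nr^2\big(S_*+o(1)\big)\neq0 .
\end{equation}

\begin{rmk}
The following heuristic is not part of the proof, but it checks the sign and the
constant. For a small geodesic sphere in a $3$-manifold,
$\mathrm{Area}-\frac2r\mathrm{Vol}=\frac{4\pi}3r^2-\frac{2\pi}{15}r^4S+\cdots$, so
the sphere is drawn towards larger $S$ with force $\frac{2\pi}{15}r^4\dot S$. A
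direct neck pulls with force $2\pi r\eps$. Equilibrium requires
$\eps_{k+1}-\eps_k\approx-r^3\dot S/15$, in agreement with Step 2.
\end{rmk}

\subsection{The Delaunay End}\label{sec:end}

By a \emph{Delaunay curve} we mean a solution $(\rho_0,\theta_0)(\sigma)$ of
\eqref{eq:ode} with $r=0$ and non-zero flux, together with a primitive $\tau_0$ of
$\cos\theta_0$. The curve $(r\tau_0,r\rho_0)$ generates a Euclidean Delaunay
hypersurface of mean curvature $n/r$.

\begin{prop}\label{prop:end}
Assume \textup{(H2)} and $p=b+o(1)$. For each small $r$ there are a Delaunay curve
of flux $F_\infty$ and a change of parameter $\sigma(s)$ such that, along
$\Gamma_p$,
\[
|t/r-\tau_0|+|\rho-\rho_0|+|\theta-\theta_0|\le C_r\jt^{-1}\qquad\text{for large }s,
\]
where $C_r$ may depend on $r$. If $n=2$, then wherever $t\ge b+1$,
\[
|t/r-\tau_0|+|\rho-\rho_0|\le Cr|\log r|\,\jt^{-1},\qquad
|\theta-\theta_0|\le C\big(r+\jt^{-2}\big).
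\]
\end{prop}

\begin{proof}
Let $E:=r^2\jt^{-2}$. By \eqref{eq:arc}, $\int_s^\infty E\le Cr\jt^{-1}$. Put
\[
\psi:=\theta+rh\rho,\qquad \tau:=t/r-\tfrac12rh\rho^2 ,
\]
which differ from $\theta$ and $t/r$ by $O(r\jt^{-1})$. Then
$\cos\psi=\cos\theta-rh\rho\sin\theta+O(E\rho^2)$ and
$\sin\psi=\sin\theta+rh\rho\cos\theta+O(E\rho^2)$. So \eqref{eq:ode} and
Proposition \ref{prop:balance}(c) become
\begin{gather*}
\tau'=\cos\psi+O(E),\qquad\rho'=\sin\psi+O(E),\qquad
\psi'=(n-1)\frac{\cos\psi}\rho-n+O(E),\\
\Phi:=\rho^{n-1}\cos\psi-\rho^n=F_\infty+O(E).
\end{gather*}
In terms of $Z:=\rho\,\me^{i\psi}$ this says $Z'=V(Z)+O(E)$, where $V$ is the vector
field of the Euclidean problem and $\Phi$ is its first integral. Away from $Z=0$,
the only zero of $V$, and the only critical point of $\Phi$, is the cylinder
$Z=(n-1)/n$.

Since $F_\infty$ is small and non-zero, the level set $\{\Phi=F_\infty\}$ is compact
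and regular, and is a finite union of periodic orbits. For large $s$, the point
$Z(s)$ stays within $C_rE$ of one of them, say $Z_0=\rho_0\me^{i\theta_0}$. Let
$Z_0(\sigma(s))$ be the nearest point of this orbit. The nearest-point projection
is smooth, so $|\sigma'-1|\le C_rE$. Hence $|(\tau-\tau_0(\sigma))'|\le C_rE$.
Choose the additive constant in $\tau_0$ so that $\tau-\tau_0\to0$, and integrate
from $s$ to infinity. This proves the first estimate.

If $n=2$, then $V(Z)=i-2iZ$ and $\Phi=\frac14-|Z-\frac12|^2$. The orbit is the
circle $Z_0=\frac12+\lambda\me^{-2i\sigma}$ with $\lambda^2=\frac14-F_\infty$. The
projection is radial, so $|Z-Z_0|+|\sigma'-1|\le CE$ wherever $t\ge b+1$, with $C$
independent of $r$. Consequently
\[
|\psi-\theta_0|+|(\tau-\tau_0(\sigma))'|\le CE/|Z_0| .
\]
Now $|Z_0|^2=(\frac12-\lambda)^2+2\lambda\cos^2\sigma$, and
$|\frac12-\lambda|\ge r^2/C$ by \eqref{eq:Finf}. Thus $|Z_0|\ge r^2/C$, which bounds
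the angle. Also the integral of $1/|Z_0|$ over one arc is at most $C|\log r|$.
Summing over the arcs bounds $\tau-\tau_0$.
\end{proof}

\section{Proof of the Main Theorem}

\paragraph*{The finite-length surface.}
Let $N:=\lfloor L/r\rfloor$, and let $f(p):=t(z_N)$, computed on $\Gamma_p$. The
zeros $z_m$ are sign changes of $Y$ and are more than $1$ apart. So by Lemma
\ref{lem:limit}(a) they depend continuously on $p$, and $f$ is continuous. By
\eqref{eq:steps},
\[
f(p)=p+L+o(1)\qquad\text{uniformly in }p.
\]
Hence $f(p)=0$ for some $p=-L+o(1)$.

Since $h$ is odd, the reflection
$(t,\rho,\theta)(s)\mapsto(-t,\rho,-\theta)(2z_N-s)$ preserves \eqref{eq:ode}. If
$\rho(z_N)>0$, then $\sin\theta(z_N)=0$ and the reflection fixes the data at $z_N$.
If $\rho(z_N)=0$, it takes the incoming curve to the cap at $0$. In both cases
$\Gamma_p$ is symmetric on $[0,2z_N]$. It therefore returns to the axis at $t=-p$,
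after exactly $N$ arcs. Let $\Sigma_r$ be the closed hypersurface generated by this
part of $\Gamma_p$. Propositions \ref{prop:chain} and \ref{prop:balance} give items
1 and 3.

\paragraph*{The one-ended surface.}
Let $\Sigma_r$ be generated by the whole of $\Gamma_p$, with $p=b+r$; any
$p=b+o(1)$ to the right of this would also do. Propositions \ref{prop:chain},
\ref{prop:balance} and \ref{prop:end} give items 2 and 3.

\paragraph*{Connectedness and embeddedness.}
Suppose that $S\neq S_*$ in the interior of $I$. Put $T=0$ under (H1) and $T=b+1$
under (H2).

Assume first that $\dot S(b)\ne0$. The quotient $(S(p)-S(t))/(t-p)$ extends
continuously to $t=p$, and it does not vanish for $p=b$ and $b\le t\le T$. So it is
bounded away from zero for $p$ near $b$ and $p\le t\le T$. By Proposition
\ref{prop:balance}(b), $G(s_k)$ is non-zero and has the sign of $S_*-S(T)$ whenever
$p<t_k\le T$. The remaining interior junctions have the same sign: under (H1) by
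symmetry, and under (H2) by \eqref{eq:law} and the monotonicity of $S$. By
Proposition \ref{prop:balance}(a) there are no pinches, and the necks are of the
type stated in item 4.

If $\dot S(b)=0$, use Sard's theorem to choose regular values $w\to S_*$ of $S$
lying strictly between $S_*$ and $S(T)$. Let $b_w$ be the last point of $[b,T]$ at
which $S=w$. Then $b_w\to b$ and $\dot S(b_w)\ne0$, and $S-w$ has the sign of
$S-S_*$ on $(b_w,T]$. The previous case thus applies to $[b_w,-b_w]$ or
$[b_w,\infty)$. Use this interval in place of $I$, and let $w\to S_*$ slowly enough
as $r\to0$. The pole is still $b+o(1)$, so items 1--3 are unaffected.

If all necks are direct, then $F(s_k)\ge0$ at every junction by \eqref{eq:Fneck}.
So \eqref{eq:slope} gives $\cos\theta>0$ off the axis. The profile curve is then a
graph over the axis, and $\Sigma_r$ is embedded.

At a reversed neck, the two adjoining half-arcs are graphs over $x$, because
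$\sin\theta\neq0$ in their interiors. Close to the neck the outgoing one has
smaller $t$ than the incoming one. Where $\rho$ is about $\frac12$ it has larger
$t$. Hence they cross, and $\Sigma_r$ is not embedded. \hfill\qedsymbol

\begin{rmk}
The two corrections in the introduction do not depend on our choices. The surfaces
of \cite{bm} are rotationally symmetric. By Lemma \ref{lem:cap}, any rotationally
symmetric chain of mean curvature $n/r$ whose left pole is $p$ begins with
$\Gamma_p$. If $A$ is constant near $\pm L$, which a non-degenerate maximum of $S$
at $0$ does not prevent, then for $p$ near $-L$ the first arc generates a round
sphere. A pinch is therefore unavoidable. If $\dot S(b)>0$ and $p$ is near $b$, then
$G(s_1)<0$ by Proposition \ref{prop:balance}(b). The first neck is then reversed,
and the chain is not embedded.
\end{rmk}

\small
\begin{thebibliography}{99}

\bibitem{arnold}
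V.~I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential
Equations}, 2nd ed., Springer, 1988.

\bibitem{b}
A.~Butscher, \emph{A gluing construction for prescribed mean curvature},
arXiv:0902.3499.

\bibitem{bm}
A.~Butscher and R.~Mazzeo, \emph{CMC hypersurfaces condensing to geodesic segments
and rays in Riemannian manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{11} (2012), no.~3, 653--706; arXiv:0812.3133.

\bibitem{del}
C.~Delaunay, \emph{Sur la surface de r\'evolution dont la courbure moyenne est
constante}, J. Math. Pures Appl. \textbf{6} (1841), 309--320.

\bibitem{hartman}
P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

\bibitem{hy}
W.-Y. Hsiang and W.-C. Yu, \emph{A generalization of a theorem of Delaunay},
J. Differential Geom. \textbf{16} (1981), 161--177.

\bibitem{kap}
N.~Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean
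three-space}, Ann. of Math. (2) \textbf{131} (1990), 239--330.

\bibitem{ken}
K.~Kenmotsu, \emph{Surfaces of revolution with prescribed mean curvature},
T\^ohoku Math. J. \textbf{32} (1980), 147--153.

\bibitem{kks}
N.~Korevaar, R.~Kusner, and B.~Solomon, \emph{The structure of complete embedded
surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989),
465--503.

\bibitem{ma}
S.~Ma, \emph{Constant mean curvature surfaces of Delaunay type along a closed
geodesic}, arXiv:1412.4240.

\bibitem{mp}
R.~Mazzeo and F.~Pacard, \emph{Foliations by constant mean curvature tubes},
Comm. Anal. Geom. \textbf{13} (2005), 633--670.

\bibitem{ye}
R.~Ye, \emph{Foliation by constant mean curvature spheres}, Pacific J. Math.
\textbf{147} (1991), 381--396.

\end{thebibliography}

\end{document}
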